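\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\title{Inference for Instrumental Variables: The Sharp Coverage Guarantee of the Almost Exact Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a randomized experiment with noncompliance, the almost exact method of Kang, Peck and Keele gives a closed-form confidence set for the instrumental variables (IV) estimand. Its justification is a Normal approximation, which places conditions on unobserved potential outcomes. We determine what the method guarantees under random assignment alone. If the arms have sizes $n_1,n_0\ge 50$, the nominal 95\% set covers with probability at least $\min(n_1,n_0)/(n_1+n_0)$ in every finite population, whatever the outcomes, the heterogeneity of effects and the strength of the instrument. This bound is attained, and no confidence set that is always bounded under full compliance has a better one. The best previous bound was $0.42$. It was asymptotic and limited to balanced designs, where ours is $1/2$. We also prove a Berry--Esseen bound of optimal order for the coverage, and use it to show when, and how closely, the almost exact method approximates the exact method.
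\end{abstract}

\section{Introduction}

\subsection{Instrumental Variables and Randomization Inference}

When participants in an experiment need not take the treatment offered to them, the random offer can serve as an instrument for the treatment taken \citep{AIR}. The usual target is the effect of the offer on the outcome divided by its effect on uptake. Inference for this ratio is delicate when few participants respond to the offer. \citet{IR} showed that randomization tests remain valid in that case, provided effects are proportional to the dose received.

\citet{KPK} allow arbitrary heterogeneity of effects and describe two methods. The \emph{exact method} searches over the populations compatible with a null value. The \emph{almost exact method} compares a studentized difference in means with a Normal quantile, and so reduces to a quadratic inequality of the kind studied by \citet{AR} and \citet{Fieller}. Their main result is that the second method approximates the first, and they present both as resting on random assignment. The approximation, however, comes from a limit theorem for regular sequences of populations. This leaves open what can be said about one given population, and which conditions are really needed.

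\subsection{Existing Guarantees}

Most guarantees for the studentized statistic are asymptotic and require that no unit dominate. \citet{LD} give finite population central limit theorems and apply them to IV. \citet{ACL} use permutation critical values. They prove asymptotic validity, uniformly in instrument strength, under exclusion, monotonicity, a fourth moment bound, a correlation bound and proportional arm sizes. Berry--Esseen bounds are available for the one-sample Student statistic \citep{Bloznelis} and for design-based estimators \citep{SD}. Finite-sample intervals of other forms exist when the outcomes are binary \citep{RH,KSG} or have known bounds \citep{Sandoval,Freidling}.

The closest work is that of \citet{CKW}, who study Neyman's interval with no condition on the outcomes. This interval is the almost exact set under full compliance. When the treated fraction tends to $1/2$, they prove that the nominal 95\% interval has asymptotic coverage at least $0.421$ (their Proposition 4.1). When the fraction tends to $\pi$, they exhibit populations with limiting coverage $\min(\pi,1-\pi)$ (their Proposition 4.3). The two bounds leave a gap for balanced designs. Their lower bound pairs each assignment with its complement, and it does not extend to unbalanced designs.

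\subsection{Our Contributions}

Our main result, Theorem~\ref{thm:floor}, closes this gap in finite samples and at every allocation ratio. Once each arm has 50 units, the smallest coverage of the almost exact 95\% set over all populations is exactly the fraction of units in the smaller arm. Randomization alone therefore does not deliver the nominal level. What it does deliver is the most that any reasonable method can achieve (Proposition~\ref{prop:opt}), while the corresponding guarantee for two-stage least squares tends to zero (Proposition~\ref{prop:wald}).

We then turn to populations in which no unit dominates. Theorem~\ref{thm:BE} bounds the coverage error by a truncated third moment, with no condition on compliance, correlation or allocation. Theorem~\ref{thm:exact} replaces the approximation of the exact method by the almost exact method with a two-sided finite-sample comparison for bounded outcomes. All proofs are in the Supplementary Materials that follow the Discussion.

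\section{Framework: Notation, Assumptions, and Confidence Sets}

\subsection{Notation and Assumptions}

There are $n$ units. Unit $i$ has assignment $Z_i\in\{0,1\}$, potential treatments $D_i^{(z)}\in\{0,1\}$ and real potential outcomes $Y_i^{(z,d)}$. We observe $Z_i$, $D_i=D_i^{(Z_i)}$ and $Y_i=Y_i^{(Z_i,D_i)}$. The population $\cF$ is the collection of all potential treatments and outcomes, and it is fixed. The estimand is $\tau=\tau_Y/\tau_D$, where
\[
\tau_Y=\frac1n\sum_i\Bigl(Y_i^{(1,D_i^{(1)})}-Y_i^{(0,D_i^{(0)})}\Bigr),\qquad
\tau_D=\frac1n\sum_i\bigl(D_i^{(1)}-D_i^{(0)}\bigr).
\]
We assume throughout that (A1) the set $A=\{i:Z_i=1\}$ is uniformly distributed over the sets of size $n_1$, and (A2) $\tau_D\ne0$, so that $\tau$ is defined. We do not assume (A3) the exclusion restriction or (A4) monotonicity, under which $\tau$ is the average effect among compliers. Write
\[
n_0=n-n_1,\qquad p=n_1/n,\qquad q=n_0/n,\qquad m=\min(n_1,n_0)\ge2 .
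\]

\subsection{The Exact and Almost Exact Sets}

For a null value $\tau_0$, let $T(\tau_0)$ be the difference between the two arm means of the adjusted response $Y_i-\tau_0D_i$. Let $S^2(\tau_0)=s_1^2/n_1+s_0^2/n_0$, where $s_z^2$ is the unbiased sample variance of the adjusted response in arm $z$. The almost exact set with critical value $t$ is
\[
\cA(t)=\{\tau_0:\ |T(\tau_0)|\le t\,S(\tau_0)\}.
\]
Squaring gives the quadratic inequality of \citet{KPK}. The nominal $1-\alpha$ set uses the Normal quantile $t=z_{1-\alpha/2}$.

The exact method depends on a class $\cP$ of admissible populations. Let $\cP(\tau_0)$ consist of the members of $\cP$ that reproduce the observed data and have estimand $\tau_0$. Let $t_{\rm obs}$ be the observed value of $|T(\tau_0)|/S(\tau_0)$, with $0/0=0$ and $c/0=\infty$ for $c>0$. The exact set is
\[
\cE(\alpha)=\Bigl\{\tau_0:\ \sup_{\cF\in\cP(\tau_0)}P_{\cF}\bigl(|T(\tau_0)|/S(\tau_0)\ge t_{\rm obs}\bigr)>\alpha\Bigr\}.
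\]
It has coverage at least $1-\alpha$ at every population in $\cP$.

\subsection{The Adjusted Population}

Let $W_i^{(z)}=Y_i^{(z,D_i^{(z)})}-\tau D_i^{(z)}$. By the definition of $\tau$, the vectors $W^{(1)}$ and $W^{(0)}$ have the same mean $\bar W$. Put
\[
x_i=(W_i^{(1)}-\bar W)/n_1,\qquad y_i=(W_i^{(0)}-\bar W)/n_0,\qquad u_i=x_i+y_i .
\]
Writing $T=T(\tau)$ and $S=S(\tau)$, and using bars for averages, we have $T=\sum_{i\in A}u_i$ and $S^2=S_1^2+S_0^2$, where
\begin{equation}\label{eq:TS}
S_1^2=\frac{n_1}{n_1-1}\sum_{i\in A}(x_i-\bar x_A)^2,\qquad
S_0^2=\frac{n_0}{n_0-1}\sum_{i\notin A}(y_i-\bar y_{A^c})^2 .
\end{equation}
Coverage thus depends only on the two centered vectors $x$ and $y$. The moments are
\begin{equation}\label{eq:MV}
M=\E S^2=\frac{n}{n-1}\sum_i(px_i^2+qy_i^2),\qquad
V=\E T^2=\frac{n}{n-1}\,pq\sum_iu_i^2 .
\end{equation}
The identity
\begin{equation}\label{eq:id}
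px_i^2+qy_i^2=pq\,u_i^2+(px_i-qy_i)^2
\end{equation}
gives Neyman's formula $M-V=\sum_i(W_i^{(1)}-W_i^{(0)})^2/\{n(n-1)\}$. When $M>0$ we write $\kappa=V/M\in[0,1]$.

\section{Inference for $\tau$ Using Randomization Alone}

\subsection{The Almost Exact Method in the Worst Case}

\begin{theorem}\label{thm:floor}
Suppose that $n_1,n_0\ge50$ and $t^2\ge3.84$. Then
\[
\min_{\cF}\;P_{\cF}\{\tau\in\cA(t)\}=\frac{\min(n_1,n_0)}{n}.
\]
The minimum is attained by a population with binary outcomes that satisfies (A3) and in which every unit complies.
\end{theorem}

Since $z_{0.975}^2>3.84$, the theorem covers every nominal level of 95\% or more. It applies even if the population contains a single complier. For smaller arms or smaller critical values, an elementary argument gives the same bound up to a constant factor: for all $m\ge2$, all $t>1$ and all $\cF$,
\begin{equation}\label{eq:simple}
P_{\cF}\{\tau\in\cA(t)\}\ge\Bigl(1-\frac1{t^2}\Bigr)\frac{m-1}{n-1}.
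\end{equation}
For $t<1$ there is no guarantee. If one unit has a nonzero outcome, and the assignment affects no outcome, then $|T|=S>0$ under every assignment.

The extremal population is a finite-sample version of the example of \citet{CKW}. One unit has an exceptional outcome, which is revealed only when that unit falls in the smaller arm. The difficulty lies in the lower bound. A second moment argument handles all populations except those close to this example. Near the example, the other units can cause a miss when the exceptional outcome is revealed, and they can rescue coverage when it is hidden. Both events may be exponentially rare, so their probabilities must be compared with each other directly. We do this by an exchange inequality.

The low value of the guarantee reflects the problem and not the method. The following is the argument of \citet{BS} in a finite population.

\begin{proposition}\label{prop:opt}
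Let $\mathcal C$ be any confidence set with coverage at least $1-\alpha$ at every population satisfying (A2)--(A4). Then at every such population $\cF$ in which all units comply,
\[
P_{\cF}(\mathcal C\text{ is bounded})\le\frac{\alpha}{1-m/n}.
\]
In particular, if $\mathcal C$ is bounded under all assignments at one such population, then $1-\alpha\le m/n$.
\end{proposition}

Under full compliance $\cA(t)$ is always a bounded interval. By Theorem~\ref{thm:floor}, it therefore has the largest worst-case coverage of all sets with this property.

\subsection{The Almost Exact Method When No Unit Dominates}

For $M>0$, measure the influence of individual units by
\[
L=\sum_i\bigl\{p\,\varphi(x_i/\sqrt M)+q\,\varphi(y_i/\sqrt M)\bigr\},\qquad \varphi(v)=\min(v^2,|v|^3).
\]
The requirement $L\to0$ is Lindeberg's condition. If $W^{(1)}$ and $W^{(0)}$ have standardized third absolute moments at most $\rho$, then $L\le2\rho/\sqrt m$. Let $\Phi$ be the standard Normal distribution function.

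\begin{theorem}\label{thm:BE}
Fix $0<t_-<t_+<\infty$ and $\kappa_0\in(0,1]$. There is a constant $C$, depending only on these three numbers, such that for all $m\ge2$, all populations with $M>0$ and all $t\in[t_-,t_+]$,
\begin{align}
P(|T|\ge tS)&\le2\Phi\bigl(-t/\sqrt{\max(\kappa,\kappa_0)}\bigr)+C(L+1/m),\label{eq:BEup}\\
P(|T|>tS)&\ge2\Phi(-t/\sqrt\kappa)-C(L+1/m)\qquad\text{if }\kappa\ge\kappa_0.\label{eq:BElo}
\end{align}
\end{theorem}

If $M=0$, coverage is certain. Otherwise, for $m\ge50$ and $\alpha\le0.05$, Theorems~\ref{thm:floor} and~\ref{thm:BE} together give
\[
P\{\tau\in\cA(z_{1-\alpha/2})\}\ge\max\Bigl\{\frac mn,\ 1-\alpha-C_\alpha\Bigl(L+\frac1m\Bigr)\Bigr\}.
\]
The order of the error in Theorem~\ref{thm:BE} cannot be improved. Take equal arms and $W^{(1)}=W^{(0)}$ with half zeros and half ones, so that $\kappa=1$ and $L\asymp n^{-1/2}$. Then $|T|/S$ is a function of a hypergeometric count, and it has atoms of mass of order $n^{-1/2}$ in $[t_-,t_+]$.

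\subsection{The Exact Method}

Without restrictions on the outcomes, the almost exact method does not approximate the exact method. Under full compliance, Proposition~\ref{prop:opt} shows that $\cE(\alpha)$ is unbounded with probability at least $1-2\alpha$, whereas $\cA(t)$ is bounded. For bounded outcomes the two methods can be compared closely. Define
\[
\kappa^*=\sup_{\cF\in\cP(\tau_0)}\kappa(\cF),\qquad
\hat\varepsilon=\frac{(1+|\tau_0|)\sqrt n}{m^{3/2}\,S(\tau_0)}.
\]
Both quantities are determined by the data, $\tau_0$ and $\cP$.

\begin{theorem}\label{thm:exact}
Fix $\alpha\in(0,1)$ and $\kappa_0\in(0,1]$, and let $z=z_{1-\alpha/2}$. There are constants $c,C>0$, depending only on $\alpha$ and $\kappa_0$, with the following property. Let $\cP$ be any class of populations with outcomes in $[0,1]$. For any data and any $\tau_0$ such that $\cP(\tau_0)\neq\emptyset$, $\hat\varepsilon\le c$ and $\kappa^*\ge\kappa_0$,
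\[
\tau_0\in\cA\bigl(z\sqrt{\kappa^*}-C\hat\varepsilon\bigr)\ \Longrightarrow\ \tau_0\in\cE(\alpha)\ \Longrightarrow\ \tau_0\in\cA\bigl(z\sqrt{\kappa^*}+C\hat\varepsilon\bigr).
\]
\end{theorem}

With proportional arms and a nondegenerate adjusted response, $\hat\varepsilon$ has order $n^{-1/2}$ at any instrument strength. The usual critical value is the right one to first order precisely when $\kappa^*\to1$. Two cases illustrate this.

First, let $\cP$ contain all populations with outcomes in $[0,1]$ that satisfy (A2)--(A4). Suppose some unit has $Z_i=D_i=1$ and $Y_i-\tau_0\in[0,1]$, or $Z_i=D_i=0$ and $Y_i+\tau_0\in[0,1]$. We can impute that unit as a complier with effect $\tau_0$, and all others as always-takers or never-takers. Then $W^{(1)}=W^{(0)}$, so $\kappa^*=1$. Here Theorem~\ref{thm:exact} confirms the approximation of \citet{KPK} and supplies its error.

Second, let outcomes be binary and let noncompliance be one-sided. The $n_c=\sum_iZ_iD_i$ units seen to take the treatment are compliers. Each has $|W_i^{(1)}-W_i^{(0)}|\ge d$, where $d$ is the distance from $\tau_0$ to $\{-1,0,1\}$. Since $M\le(1+|\tau_0|)^2/m$, Neyman's formula gives
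\[
1-\kappa^*\ge \frac{n_c\,m\,d^2}{n^2(1+|\tau_0|)^2}.
\]
If $n_c$ and $m$ are proportional to $n$ and $d$ is bounded away from zero, the exact method has a smaller critical value to first order.

\section{Comparison to Traditional Methods of Inference}

Let $\hat\tau_Y$ and $\hat\tau_D$ be the differences in means for $Y$ and $D$, and let $S_Y$ and $S_D$ be their Neyman standard errors. Two common intervals are centered at $\hat\tau=\hat\tau_Y/\hat\tau_D$. The Delta method, or two-stage least squares, interval has half-width $tS(\hat\tau)/|\hat\tau_D|$. The interval of \citet{Bloom} has half-width $tS_Y/|\hat\tau_D|$. Neither has a guarantee like that of Theorem~\ref{thm:floor}, as one would expect from the results of \citet{Dufour} for sampling models.

\begin{proposition}\label{prop:wald}
There is a sequence of populations with binary outcomes, satisfying (A2)--(A4), along which, for $n_1=n_0\to\infty$ and every fixed $t$, the coverage of both the Delta method interval and the Bloom interval tends to zero.
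\end{proposition}

With equal arms of at least 50 units, the almost exact 95\% set covers with probability at least $1/2$ at these populations, as it does at all others.

\section{Extensions}

\subsection{Multi-valued Treatments}

The proofs of Theorems~\ref{thm:floor} and~\ref{thm:BE} use only that $x$ and $y$ are centered vectors. Both theorems therefore hold for real-valued treatments, and for outcomes from which a fixed function of baseline covariates has been subtracted. Taking $D_i=Z_i$, they hold for Neyman's interval for the average treatment effect.

\subsection{Covariate Adjustment}

Let $\cA_{\rm adj}(t)$ be the set obtained by applying the interacted regression estimator of \citet{Lin} to $Y_i-\tau_0D_i$, with $s_z^2$ computed from the residuals in arm $z$.

\begin{corollary}\label{cor:lin}
Suppose that $n\to\infty$, $p\to\pi\in(0,1)$, the number of covariates is fixed, and the largest leverage of the centered covariates tends to zero. If $t^2>3.84$, then along every sequence of populations
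\[
\liminf P\{\tau\in\cA_{\rm adj}(t)\}\ge\min(\pi,1-\pi).
\]
\end{corollary}

This is the setting of \citet{CKW}. At nominal levels of 95\% and above, the corollary shows that their examples are the worst possible.

\section{Discussion}

The almost exact method has its nominal coverage up to an error of order $L+1/m$, and its worst-case coverage is $m/n$. No method that is always bounded under full compliance improves on the second figure. A claim of 95\% coverage for such a method must therefore rest on some knowledge of the outcomes in addition to the design.

We have not proved the sharp bound for arms with fewer than 50 units, or for $1\le t<\sqrt{3.84}$. In those cases we have only \eqref{eq:simple}, which requires $t>1$. We know of no counterexample for $m\ge2$ and $t\ge1$, but the endpoint $t=1$ is likely to be hard. With equal arms and $W^{(1)}=W^{(0)}$, it is a version for complete randomization of Tomaszewski's conjecture, proved by \citet{KK}. The value $m/n$ and its extremal population also appear in the conjecture of \citet{MS} on nonnegative subset sums.

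\appendix
\section*{Supplementary Materials}

We use repeatedly that $\Var(\sum_iZ_ia_i)=\frac n{n-1}pq\sum_i(a_i-\bar a)^2$ for real $a_i$. From \eqref{eq:TS} and \eqref{eq:MV} we also have, for every assignment,
\begin{equation}\label{eq:Smax}
S^2\le\frac m{m-1}\Bigl(\sum_{i\in A}x_i^2+\sum_{i\notin A}y_i^2\Bigr),\qquad S^2\le\frac{n-1}{m-1}M .
\end{equation}

\section{Proof of Theorem \ref{thm:floor}}

Throughout this section $m\ge50$, and
\[
\mu=m/n,\qquad t_0=\sqrt{3.84},\qquad\lambda=1/3.84,\qquad\theta=\frac{\lambda}{1-\lambda}=\frac1{2.84},\qquad Q=S^2-\lambda T^2 .
\]
Note that $pq=\mu(1-\mu)$. Since $\cA(t)$ grows with $t$, the lower bound amounts to $P(Q\ge0)\ge\mu$. This statement is unchanged if we relabel the units, exchange the two arms, or multiply $x$ and $y$ by a common nonzero constant.

\subsection{The First Two Moments of $Q$}

Define
\[
b_i=\frac{px_i^2+qy_i^2}{\mu},\qquad e_i=b_i-\frac{\lambda pq\,u_i^2}{\mu},\qquad\gamma_i=x_i^2-y_i^2-\lambda(q-p)u_i^2 .
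\]
By \eqref{eq:MV}, $\E Q=\frac n{n-1}\mu\sum_ie_i$. By \eqref{eq:id},
\begin{equation}\label{eq:b}
x_i^2+y_i^2\le b_i,\qquad u_i^2\le\frac{b_i}{1-\mu},\qquad(1-\lambda)b_i\le e_i .
\end{equation}

\begin{lemma}\label{lem:gamma}
For every $i$, $\ -(\mu/q+\theta\mu)e_i\le\gamma_i\le(\mu/p+\theta\mu)e_i$.
\end{lemma}

\begin{proof}
Drop the index and let $v=px-qy$. Then $pu=y+v$ and $\mu e=(1-\lambda)pqu^2+v^2$. Direct expansion gives
\begin{equation}\label{eq:ge}
p\gamma=\mu e+\lambda p^2u^2-y^2 .
\end{equation}
By the Cauchy--Schwarz inequality,
\[
y^2+\theta pv^2\ge\frac{\theta p}{1+\theta p}(y+v)^2\ge\lambda p^3u^2 .
\]
Hence $\lambda p^2u^2-y^2\le\lambda p^2qu^2+\theta pv^2=\theta p\mu e$, which proves the upper bound. Exchanging the arms gives the lower bound.
\end{proof}

The next lemma uses the Hoeffding decomposition for sampling without replacement; see \citet{BG} for the general theory.

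\begin{lemma}\label{lem:var}
With $\omega=1+0.031\mu$,
\[
\frac{(n-1)^2}{n^2pq}\Var Q\le\omega^2\sum_i\gamma_i^2+0.27\sum_{i\ne j}e_ie_j .
\]
\end{lemma}

\begin{proof}
Let $G=xx^\top/(n_1-1)+yy^\top/(n_0-1)+\lambda uu^\top$. This matrix is positive semidefinite with zero row sums, and
\[
Q=\frac{n_1}{n_1-1}\sum_iZ_ix_i^2+\frac{n_0}{n_0-1}\sum_i(1-Z_i)y_i^2-Z^\top GZ .
\]
For $i\neq j$ put
\[
H_{ij}=G_{ij}+\frac{G_{ii}+G_{jj}}{n-2}-\frac{\operatorname{tr}G}{(n-1)(n-2)},\qquad R=\sum_{i\ne j}Z_iZ_jH_{ij}.
\]
The rows of $H$ sum to zero, so $H$ is orthogonal to every array of the form $c_i+c_j$. Therefore $\sum_{i\ne j}H_{ij}^2\le\sum_{i\ne j}G_{ij}^2\le\sum_{i\ne j}G_{ii}G_{jj}$. Since $\sum_iZ_i=n_1$,
\[
Z^\top GZ=\text{const}+\frac{n_0-n_1}{n-2}\sum_iZ_iG_{ii}+R,
\quad\text{and so}\quad
Q=\text{const}+\frac n{n-2}\sum_iZ_i\gamma_i-R .
\]
The zero row sums give $\E(R\mid Z_i)=0$ for each $i$, so the last two terms are uncorrelated. Let $p_k=P(Z_1=\dots=Z_k=1)$. Grouping the terms of $R^2$ by their number of distinct indices gives
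\[
\E R^2=2(p_2-2p_3+p_4)\sum_{i\ne j}H_{ij}^2,\qquad
p_2-2p_3+p_4=\frac{n_1(n_1-1)n_0(n_0-1)}{n(n-1)(n-2)(n-3)} .
\]
Consequently
\[
\frac{(n-1)^2}{n^2pq}\Var Q\le\frac{n(n-1)}{(n-2)^2}\sum_i\gamma_i^2+\frac{2(n_1-1)(n_0-1)(n-1)}{n(n-2)(n-3)}\sum_{i\ne j}G_{ii}G_{jj}.
\]
As $n\ge100$ and $1/n\le\mu/50$, the first coefficient is at most $1+3.09/n\le\omega^2$. As $(n_1-1)(n_0-1)\le pq(n-2)^2$, the second is at most $2.002\,pq$. Finally, by \eqref{eq:b},
\[
\sqrt{pq}\,G_{ii}\le\sqrt{pq}\Bigl(\frac1{49}+\frac\lambda{1-\mu}\Bigr)b_i\le\frac{1/98+\lambda}{1-\lambda}\,e_i\le0.366\,e_i,
\]
and $2.002\times0.366^2<0.27$.
\end{proof}

\subsection{Reduction to One Dominant Unit}

Cantelli's inequality gives $P(Q\ge0)\ge(\E Q)^2/\{(\E Q)^2+\Var Q\}$ when $\Var Q>0$, and $\E Q\ge0$. The lower bound in Theorem~\ref{thm:floor} therefore holds unless
\begin{equation}\label{eq:fail}
(1-\mu)(\E Q)^2<\mu\Var Q .
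\end{equation}

\begin{lemma}\label{lem:dom}
Suppose \eqref{eq:fail} holds. After relabeling the units, possibly exchanging the arms, and rescaling, we have $p<0.55$ and, with $\nu=\min(p,1/2)$,
\[
x_1=\frac{n-1}n,\qquad y_1=\nu r\,x_1\quad\text{for some }|r|\le0.72,
\]
\[
y_1^2+\sum_{i\ge2}(x_i^2+y_i^2)\le\nu f,\qquad\text{where }f=0.656+0.586|r|-1.6r^2\le0.71 .
\]
\end{lemma}

\begin{proof}
Let $e_1$ be the largest $e_i$, which is positive, and let $e'=\sum_{i\ge2}e_i$. Lemma~\ref{lem:gamma} gives $\omega|\gamma_i|\le1.0155(1+\theta/2)e_i\le1.195e_i$. By \eqref{eq:fail} and Lemma~\ref{lem:var},
\begin{equation}\label{eq:key}
0.73\sum_{i\ne j}e_ie_j<\sum_i(\omega^2\gamma_i^2-e_i^2)\le0.43\sum_ie_i^2 .
\end{equation}
If $e'\ge e_1$, then $\sum_ie_i^2\le\frac12(\sum_ie_i)^2$, so $\sum_{i\ne j}e_ie_j\ge\sum_ie_i^2$, contrary to \eqref{eq:key}. Thus $\delta=e'/e_1<1$. Now \eqref{eq:key} gives $1.46\delta<0.43(1+\delta^2)$, so $\delta<0.326$. Keeping the term $i=1$ in the middle of \eqref{eq:key} unchanged, we obtain
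\[
(1.46-0.43\times0.326)\,e_1e'<(\omega|\gamma_1|-e_1)(\omega|\gamma_1|+e_1).
\]
Hence $\omega|\gamma_1|>e_1$, and the last factor is at most $2.195e_1$. With \eqref{eq:b} this yields
\begin{equation}\label{eq:B}
B:=\sum_{i\ge2}(x_i^2+y_i^2)\le\frac{e'}{1-\lambda}\le2.25\,(\omega|\gamma_1|-e_1).
\end{equation}

Exchange the arms if necessary so that $\gamma_1>0$. Lemma~\ref{lem:gamma} then gives $\omega(\mu/p+\theta\mu)>1$. If $p\ge0.55$, the left side is at most $1.014(9/11+0.45\,\theta)<1$. So $p<0.55$. We claim that $x_1\ne0$ and
\begin{equation}\label{eq:claim}
\omega\gamma_1-e_1\le0.031\,\nu x_1^2+(\lambda\nu^2u_1^2-y_1^2)/\nu .
\end{equation}
If $p\le1/2$, this follows from \eqref{eq:ge} and $0<\gamma_1\le x_1^2$. Suppose $p>1/2$, so that $\mu=q$ and $\nu=1/2$. From $\gamma_1>0$ we get $y_1^2<x_1^2+0.2\lambda(x_1^2+y_1^2)$, whence $x_1\neq0$ and $u_1^2\le4.3x_1^2$. Moreover,
\begin{align*}
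\gamma_1-e_1&=\lambda u_1^2/2-2y_1^2-(p-q)\bigl(x_1^2/q-1.5\lambda u_1^2\bigr),\\
(\omega-1)\gamma_1&\le0.0155\,\{x_1^2+\lambda(p-q)u_1^2\}.
\end{align*}
Adding these proves \eqref{eq:claim}, because $1.5155\lambda u_1^2\le2x_1^2\le x_1^2/q$.

Rescale so that $x_1=(n-1)/n$, and define $r$ by $y_1=\nu rx_1$. By \eqref{eq:B} and \eqref{eq:claim},
\[
0\le B\le2.25\,\nu x_1^2\{0.031+\lambda(1+|r|/2)^2-r^2\}\le\nu x_1^2\,(0.656+0.586|r|-2.1r^2).
\]
This forces $|r|\le0.72$. Adding $y_1^2\le\nu x_1^2r^2/2$ and using $x_1^2\le1$ completes the proof.
\end{proof}

From now on we work in the setting of Lemma~\ref{lem:dom}. Put $w=1+\nu r\in[0.64,1.36]$, so that $u_1=w(n-1)/n$. Define the probabilities of a miss when $x_1$ is revealed and of coverage when it is hidden:
\[
\ell=P(Q<0\mid Z_1=1),\qquad g=P(Q\ge0\mid Z_1=0).
\]
It suffices to prove
\begin{equation}\label{eq:goal}
\nu\ell\le(1-\nu)g .
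\end{equation}
Indeed, $P(Q\ge0)=p(1-\ell)+qg$. Under \eqref{eq:goal} this is at least $p$ if $p\le1/2$, and at least $q(1-\ell+g)\ge q$ if $p>1/2$.

For $i\ge2$ let $\tilde u_i=u_i+u_1/(n-1)$. These numbers sum to zero. With $U=\sum_{i\in A\setminus\{1\}}\tilde u_i$,
\[
T=U+qw\quad\text{if }Z_1=1,\qquad T=U-pw\quad\text{if }Z_1=0 .
\]
We compare $\ell$ and $g$ through the quantity
\[
\Psi=\E\{\psi(U)\mid Z_1=0\},\qquad\psi(v)=v\,(v-pw)_+ .
\]
The function $\psi$ is nonnegative, nondecreasing and convex.

\subsection{Coverage When the Dominant Outcome Is Hidden}

The proof of the next lemma starts from the exchangeable pair identity of \citet{Stein}, which \citet{Chatterjee} used to prove concentration inequalities. Here we localize the identity to the acceptance region.

\begin{lemma}\label{lem:stein}
With $K=2.062(1-\mu)$,
\[
(1/K-\lambda)\,\Psi\le\E\bigl(S^2\ind\{Q\ge0\}\mid Z_1=0\bigr)\le\tfrac{50}{49}\,\nu f\,g .
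\]
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{eq:Smax} and Lemma~\ref{lem:dom}. For the first, condition on $Z_1=0$ throughout. Sums over $(i,j)$ run over $i\in A$ and $j\in A^c\setminus\{1\}$. Let $T'$ be the value of $T$ after $i$ and $j$ trade arms. Then $\sum_{i,j}(T-T')=(n-1)U$. The trade is a measure-preserving involution on triples $(A,i,j)$, so
\begin{equation}\label{eq:stein}
\Psi=\E(UT_+)=\frac1{2(n-1)}\E\sum_{i,j}(T-T')(T_+-T'_+).
\end{equation}
Define
\[
\xi=(x_i-\bar x_{A\setminus\{i\}})-(y_j-\bar y_{A^c\setminus\{j\}}),\qquad
\xi'=(x_j-\bar x_{A\setminus\{i\}})-(y_i-\bar y_{A^c\setminus\{j\}}).
\]
Then $\xi'$ is the value of $\xi$ after the trade, and $T-T'=\xi-\xi'$. We claim that
\begin{equation}\label{eq:edge}
(T-T')(T_+-T'_+)\le2\xi^2\,\ind\{T\ge-\tfrac43|\xi|\}+2\xi'^2\,\ind\{T'\ge-\tfrac43|\xi'|\}.
\end{equation}
By symmetry we may assume $T>T'$, and we may assume $T>0$, since otherwise the left side vanishes. If $T'\ge-\frac43|\xi'|$, both indicators equal one and the left side is at most $(\xi-\xi')^2\le2\xi^2+2\xi'^2$. Otherwise $T=T'+\xi-\xi'<|\xi|-|\xi'|/3$, and the left side is at most $(|\xi|+|\xi'|)(|\xi|-|\xi'|/3)\le\frac43\xi^2$. This proves \eqref{eq:edge}.

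The update formula for a sum of squares gives
\begin{equation}\label{eq:loo}
|x_i-\bar x_{A\setminus\{i\}}|\le S_1,\qquad|y_j-\bar y_{A^c\setminus\{j\}}|\le S_0 .
\end{equation}
Hence $\frac43|\xi|\le\frac43\sqrt2\,S\le t_0S$. The numbers $x_i-\bar x_{A\setminus\{i\}}=\frac{n_1}{n_1-1}(x_i-\bar x_A)$ sum to zero over $A$, so the cross terms cancel in $\sum_{i,j}\xi^2$. Therefore
\[
\frac2{n-1}\sum_{i,j}\xi^2\le\frac2{n-1}\Bigl\{\frac{(n_0-1)n_1}{n_1-1}S_1^2+\frac{n_1n_0}{n_0-1}S_0^2\Bigr\}
\le2\cdot\frac{100}{99}\cdot\frac{50}{49}\,(1-\mu)S^2\le KS^2 .
\]
Insert \eqref{eq:edge} in \eqref{eq:stein}. The two terms on the right of \eqref{eq:edge} contribute equally, and we obtain
\[
\Psi\le K\,\E\bigl(S^2\ind\{T\ge-t_0S\}\bigr)=K\,\E\bigl(S^2\ind\{Q\ge0\}\bigr)+K\,\E\bigl(S^2\ind\{T>t_0S\}\bigr).
\]
On $\{T>t_0S\}$ we have $S^2\le\lambda T^2\le\lambda\psi(U)$. The last term is thus at most $K\lambda\Psi$.
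\end{proof}

\subsection{Misses When the Dominant Outcome Is Revealed}

Define $h_\pm=1.84\mp qw>0$ and
\[
\rho_+=\frac{n_0-1}{n_0},\qquad
\rho_-=\begin{cases}n_1/n_0,&n_1\le n_0,\\ (n_0-1)/(n_1-1),&n_1>n_0,\end{cases}
\qquad\psi_\pm=\psi(\rho_\pm h_\pm).
\]
The bounds in Section~\ref{sec:finish} show that $\psi_\pm>0$.

\begin{lemma}\label{lem:loss}
On $\{Z_1=1\}$ we have $S\ge0.9395$. Moreover, $\ell\le\Psi\,(1/\psi_++1/\psi_-)$.
\end{lemma}

\begin{proof}
Given $Z_1=1$, the set $A'=A\setminus\{1\}$ is a uniform subset of $\{2,\dots,n\}$ of size $n_1-1$. The mean of $x$ over $\{2,\dots,n\}$ is $-1/n$. By the Cauchy--Schwarz inequality, applied to $x$ and the centered indicator of $A'$,
\[
\Bigl(\bar x_{A'}+\frac1n\Bigr)^2\le\frac{n_0}{(n_1-1)(n-1)}\sum_{i\ge2}x_i^2\le\frac{0.71\,\nu q}{49}\cdot\frac{100}{99}\le0.0605^2 .
\]
By \eqref{eq:loo}, $S\ge|x_1-\bar x_{A'}|\ge0.9395$, so $t_0S\ge1.84$. Writing $U'=\sum_{i\in A'}\tilde u_i$, we conclude that
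\[
\ell\le P(U'>h_+)+P(U'<-h_-).
\]

We now construct from $A'$, in two ways, a uniform subset $A''$ of $\{2,\dots,n\}$ of size $n_1$. Let $U''=\sum_{i\in A''}\tilde u_i$, so that $\E\psi(U'')=\Psi$. The $n_0$ units of $\{2,\dots,n\}$ outside $A'$ have total $-U'$.

In the first construction, add one of these $n_0$ units to $A'$ at random. Then $\E(U''\mid A')=\rho_+U'$. In the second, choose $n_1$ of them at random if $n_1\le n_0$. If $n_1>n_0$, take all of them together with $n_1-n_0$ random members of $A'$. In both cases $\E(U''\mid A')=-\rho_-U'$. Jensen's inequality and the monotonicity of $\psi$ give
\[
\Psi\ge\E\psi(\pm\rho_\pm U')\ge\psi_\pm\,P(\pm U'>h_\pm),
\]
which proves the lemma.
\end{proof}

\subsection{Completion of the Proof}\label{sec:finish}

Note that $1/K-\lambda>0.22$. By Lemmas~\ref{lem:stein} and~\ref{lem:loss}, inequality \eqref{eq:goal} follows from
\begin{equation}\label{eq:num}
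\tfrac{50}{49}\,\nu^2f\,(1/\psi_++1/\psi_-)\le(1-\nu)(1/K-\lambda).
\end{equation}

\emph{The term with $\psi_+$.} Since $\rho_+\ge0.98$, we have $\rho_+h_+\ge1.8-qw$. Also $qw\le(1-\nu)(1+\nu|r|)\le1-\nu+|r|/4$. Hence
\[
\rho_+h_+\ge0.8+\nu-|r|/4\ge2\nu\,(1.3-|r|/4),\qquad\rho_+h_+-pw\ge1.8-w\ge0.8-|r|/2>0 .
\]
Next,
\[
0.885\,(1.3-|r|/4)(0.8-|r|/2)-f=0.2644-1.33825|r|+1.710625\,r^2>0,
\]
because the discriminant is negative. It follows that $\frac{50}{49}\nu^2f/\psi_+\le0.452\,\nu$.

\emph{The case $p\le1/2$.} Here $\rho_-h_-=1.84\,p/q+pw$, so $\psi_-\ge(1.84\,p/q)^2$. The left side of \eqref{eq:num} is at most $0.452p+0.214q^2$, which is convex in $p$. The right side equals $1/2.062-\lambda q$, which is linear in $p$. At $p=0$ the comparison is $0.214<0.224$, and at $p=1/2$ it is $0.280<0.354$. So \eqref{eq:num} holds.

\emph{The case $1/2<p<0.55$.} Here $\rho_-\ge0.98\,q/p\ge0.8$. For $w\in[0.64,1.36]$,
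\[
\psi_-\ge(1.472+0.36w)(1.472-0.19w)\ge2.29,
\]
by concavity and evaluation at the endpoints. The left side of \eqref{eq:num} is at most $0.226+0.080=0.306$. The right side is at least $\frac12\{1/(2.062\times0.55)-\lambda\}>0.310$. So \eqref{eq:num} holds again, and the lower bound is proved.

\emph{Attainment.} Let every unit comply. Set all potential outcomes to zero, except that unit 1 has outcome one under the treatment level of the smaller arm. Then $|\tau|=1/n$. Whenever unit 1 falls in the other arm, $S=0$ and $|T|=1/n$. The coverage is therefore at most $m/n$ for every $t$. \qed

\section{Proof of Theorem \ref{thm:BE}}

We use the following theorem of \citet{Hoglund}. There is an absolute constant $C_0$ such that, for real $c_i$ with $\sigma^2=pq\sum_i(c_i-\bar c)^2>0$,
\begin{equation}\label{eq:hog}
\sup_s\Bigl|P\Bigl\{\sum_i(Z_i-p)c_i\le s\sigma\Bigr\}-\Phi(s)\Bigr|\le\frac{C_0\,pq}{\sigma^3}\sum_i|c_i-\bar c|^3 .
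\end{equation}
Truncation, linearization and a randomized concentration bound are standard tools for studentized sums \citep{BentkusGotze,Bloznelis,CS}, and we adapt them to two arms. Rescale so that $M=1$, and put $\varepsilon=L+1/m$. Constants below depend only on $t_-$, $t_+$ and $\kappa_0$. We may assume that $\varepsilon$ is smaller than any such constant.

\emph{Step 1: linearization.} Let $\hat x_i=x_i\ind\{|x_i|\le1\}$, $\hat y_i=y_i\ind\{|y_i|\le1\}$ and $d_i=\hat x_i^2-\hat y_i^2$. Let $\Omega$ be the event that $x_i=\hat x_i$ for all $i\in A$ and $y_i=\hat y_i$ for all $i\notin A$. Then $P(\Omega^c)\le L$. For a vector $a$ write $\langle a\rangle=\sum_i(Z_i-p)a_i$, so that $\E\langle a\rangle^2\le2pq\sum_ia_i^2$. In particular $\E\langle d\rangle^2\le2L$ and $\E\langle\hat x\rangle^2+\E\langle\hat y\rangle^2\le2$. Since $x$ and $y$ are centered,
\[
p\Bigl|\sum_i\hat x_i\Bigr|+q\Bigl|\sum_i\hat y_i\Bigr|\le L,\qquad\sum_i(p\hat x_i^2+q\hat y_i^2)=1+O(\varepsilon).
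\]
On $\Omega$, expanding \eqref{eq:TS} gives $T=\langle\hat x+\hat y\rangle+O(\varepsilon)$ and
\[
|S^2-1-\langle d\rangle|\le C\varepsilon\bigl(1+|\langle d\rangle|+\langle\hat x\rangle^2+\langle\hat y\rangle^2\bigr).
\]
For $s\ge0$ and real $v$ we have $|s-1-v/2|\le C(v^2+|s^2-1-v|)$, as one sees by treating $|v|\le1/2$ and $|v|>1/2$ separately. So on $\Omega$,
\begin{equation}\label{eq:lin}
|T-\langle\hat x+\hat y\rangle|+|S-1-\langle d\rangle/2|\le C\Delta,\qquad
\Delta=\varepsilon+\langle d\rangle^2+\varepsilon\langle\hat x\rangle^2+\varepsilon\langle\hat y\rangle^2,
\end{equation}
and $\E\Delta\le C\varepsilon$.

\emph{Step 2: small $\kappa$.} By \eqref{eq:lin} and Markov's inequality, $P(S<1/2)\le C\varepsilon$. Chebyshev's inequality then gives $P(|T|\ge tS)\le4\kappa/t^2+C\varepsilon$. Choose $\kappa_1\in(0,\kappa_0]$ with $4\kappa_1/t_-^2\le2\Phi(-t_+/\sqrt{\kappa_0})$. Then \eqref{eq:BEup} holds when $\kappa<\kappa_1$. Assume from now on that $\kappa\ge\kappa_1$.

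\emph{Step 3: the linear term.} Let $c_i=\hat x_i+\hat y_i-td_i/2$ and $\zeta=\langle c\rangle$. On $\Omega$ we have $|T-tS-(\zeta-t)|\le C\Delta$. Termwise,
\[
|c_i|^3+|c_i^2-u_i^2|\le C\{\varphi(x_i)+\varphi(y_i)\}.
\]
Also $|\sum_ic_i|\le C/(pq)$, so $pq\,n\bar c^2\le C/m$. It follows that $\sigma^2=\kappa+O(\varepsilon)$ and $pq\sum_i|c_i-\bar c|^3\le CL$. By \eqref{eq:hog},
\begin{equation}\label{eq:zeta}
P(\zeta>t)=\Phi(-t/\sqrt\kappa)+O(\varepsilon).
\end{equation}

\emph{Step 4: the remainder.} Sort the units by $c_i$ and place them alternately in two groups $I_1$ and $I_2$. Let $\tilde c_i=c_i-\bar c$ and $h=\max_i|\tilde c_i|$. The sequence $\tilde c_i$ is monotone, and $\tilde c_i^2$ is monotone on each of two pieces. Bounding alternating sums therefore gives, for $j=1,2$,
\[
\Bigl|\sum_{i\in I_j}\tilde c_i\Bigr|\le h,\qquad\sum_{i\in I_j}\tilde c_i^2\ge\frac12\sum_i\tilde c_i^2-h^2 .
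\]
Since $pqh^2\le(pqh^3)^{2/3}\le CL^{2/3}$, we get $pq\sum_{i\in I_j}(c_i-\bar c_{I_j})^2\ge\kappa_1/4$.

Condition on the assignments in $I_1$. The treated units in $I_2$ are then a simple random sample, with some sampling fraction $p'$. By Chebyshev's inequality, $|p'-p|\le pq/2$ outside an event of probability at most $C/m$. In that case $p'(1-p')/(pq)\in[1/4,9/4]$. Applying \eqref{eq:hog} within $I_2$ shows that the conditional probability that $\zeta$ lies in any given interval of length $s$ is at most $C(s+L)$. The same is true with the groups exchanged.

Let $\Delta_j$ be defined like $\Delta$, with all sums restricted to $I_j$. Then $\Delta_j$ depends only on the assignments in $I_j$, $\E\Delta_j\le C\varepsilon$, and $\Delta\le2\Delta_1+2\Delta_2$. Conditioning on $I_j$ in the $j$th term, we obtain
\[
P(|\zeta-t|\le C\Delta)\le\sum_{j=1}^2P(|\zeta-t|\le4C\Delta_j)\le C'\varepsilon .
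\]
With \eqref{eq:zeta}, this shows that $P(T>tS)$ and $P(T\ge tS)$ both equal $\Phi(-t/\sqrt\kappa)+O(\varepsilon)$. Replacing $(x,y)$ by $(-x,-y)$ gives the same for $-T$. Inequalities \eqref{eq:BEup} and \eqref{eq:BElo} follow. \qed

\section{Remaining Proofs}

\begin{proof}[Proof of \eqref{eq:simple}]
We may assume $M>0$. We have $\E(S^2\ind\{|T|>tS\})\le V/t^2\le M/t^2$. Hence $\E(S^2\ind\{|T|\le tS\})\ge(1-t^{-2})M$. Now apply the second bound in \eqref{eq:Smax}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Let $\mathcal B$ be the set of assignments at which $\mathcal C$ is bounded under $\cF$. As $\mathcal B$ is finite, some number $\tau'$ lies outside all of these bounded sets. For each unit $j$, change its potential outcome under the treatment level of the smaller arm so that the estimand becomes $\tau'$. The new population satisfies (A2)--(A4), and it produces the same data as $\cF$ whenever $j$ is in the other arm. Hence
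\[
\alpha\ge P(Z\in\mathcal B,\ j\text{ is in the other arm}).
\]
Averaging over $j$ gives $\alpha\ge(1-m/n)P(Z\in\mathcal B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\cF\in\cP(\tau_0)$. Its adjusted responses lie in an interval of length $\Lambda=1+|\tau_0|$, so $|x_i|,|y_i|\le\Lambda/m$ and $L\le\Lambda/(m\sqrt M)$. Because $\cF$ reproduces the observed data, \eqref{eq:Smax} gives $M\ge S^2(\tau_0)(m-1)/(n-1)$, with $S(\tau_0)$ the observed value. Thus $L\le\sqrt2\,\hat\varepsilon$. Also $S^2(\tau_0)\le\Lambda^2/m$, so $1/m\le\hat\varepsilon$. Hence $L+1/m\le3\hat\varepsilon$ throughout $\cP(\tau_0)$.

Let $s_\pm=z\sqrt{\kappa^*}\pm C\hat\varepsilon$. Once $C$ is chosen, we take $c$ so small that $s_\pm\in J=[z\sqrt{\kappa_0}/2,\,z+1]$. Let $C'$ be the constant of Theorem~\ref{thm:BE} for the range $J$ and the threshold $\kappa_0/2$. The derivative of $s\mapsto2\Phi(-s/\sqrt{\kappa^*})$ on $J$ is negative and bounded away from zero, uniformly in $\kappa^*\in[\kappa_0,1]$. We may therefore choose $C$ so that
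\[
2\Phi(-s_+/\sqrt{\kappa^*})+3C'\hat\varepsilon\le\alpha<2\Phi(-s_-/\sqrt{\kappa^*})-3C'\hat\varepsilon .
\]
If $t_{\rm obs}>s_+$, then \eqref{eq:BEup} bounds the exact $p$-value by the left side, and $\tau_0\notin\cE(\alpha)$. If $t_{\rm obs}\le s_-$, apply \eqref{eq:BElo} along populations with $\kappa\to\kappa^*$. The exact $p$-value is then at least the right side, and $\tau_0\in\cE(\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wald}]
Let $n_1=n_0=k$. Take one complier, $k$ always-takers and $k-1$ never-takers. All potential outcomes are zero, except that the complier has outcome one when treated. Then $\tau=1$, and under every assignment $|\hat\tau_Y|\le1/k$, $S_Y\le1/k$ and $S_D\le k^{-1/2}$. Both half-widths are at most $t(S_Y+|\hat\tau|S_D)/|\hat\tau_D|$. On the event $|\hat\tau_D|\ge k^{-2/3}$, both intervals therefore lie within $k^{-1/3}+t(k^{-1/3}+k^{-1/6})$ of zero, and they miss $\tau$ for large $k$. This event has probability tending to one, because $\sqrt k\,\hat\tau_D$ has a nondegenerate Normal limit.
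\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lin}]
We first show that for $m\ge50$ and $0<\eta\le0.4$,
\begin{equation}\label{eq:robust}
P(Q\ge0,\ S^2\ge\eta M)\ge\mu-C\eta,
\end{equation}
where $C$ depends only on a lower bound for $\mu$. If \eqref{eq:fail} does not hold, Cantelli's inequality gives $P(Q\ge2\eta\,\E Q)\ge(1-2\eta)^2\mu$. This implies \eqref{eq:robust}, because $S^2\ge Q$ and $2\E Q\ge M$.

If \eqref{eq:fail} holds, use the normalization of Lemma~\ref{lem:dom}, under which $M\le2$. By Lemma~\ref{lem:loss}, $S^2\ge\eta M$ whenever $Z_1=1$. Let $g_\eta=P(Q\ge0,\ S^2\ge\eta M\mid Z_1=0)$. The right side in Lemma~\ref{lem:stein} may be replaced by $\frac{50}{49}\nu fg_\eta+2\eta$. Then Lemma~\ref{lem:loss} and \eqref{eq:num} give $\nu\ell\le(1-\nu)g_\eta+C\eta$, and \eqref{eq:robust} follows as before.

Now compute $T$, $S$ and $M$ from the population least squares residuals of $W^{(1)}$ and $W^{(0)}$ on an intercept and the covariates. We use Proposition 2.1 and Lemma 2.2 of \citet{CKW}. Under the stated conditions, they show that the within-arm regressions are nonsingular with probability tending to one. They also show that, if $M>0$, the adjusted estimator at $\tau_0=\tau$ equals $T+o_p(\sqrt M)$ and its variance estimate equals $S^2+o_p(M)$. If $M=0$, the adjusted estimator is zero whenever the regressions are nonsingular. Since $t>t_0$, the event in \eqref{eq:robust} implies $\tau\in\cA_{\rm adj}(t)$ outside an event of vanishing probability. Let $n\to\infty$ and then $\eta\to0$.
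\end{proof}

\end{document}
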